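\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\diag}{\mathrm{diag}}

\title{Absolute Vacuum Stability of the Composite Higgs and Dark Matter Model in $SU(6)/SO(6)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The $SU(6)/SO(6)$ composite Higgs and Dark Matter model was found numerically to be free of tachyons only for a gauge-loop coefficient $C_g\lesssim0.08$, below the lattice-based estimate $C_g\approx0.2$. We analyse its leading-order potential on the whole coset. With adjoint top spurions and a custodial-singlet $t_R$, we prove that absolute stability requires $C_g<0.092$, for any hyper-fermion masses and in every coset $SU(N)/SO(N)$. We then show that one more coupling of $t_R$, if its low-energy constant is positive, extends the range to $C_g\simeq1.05$. The top Yukawa operator, the Dark Matter parity and the absence of tadpoles are unchanged, and the custodial vacuum is the unique global minimum. Both limits are sharp, the second for non-negative hyper-fermion mass terms. We also obtain the spectrum to all orders in the misalignment angle, and an upper bound on the triplet masses that contains no low-energy constant.}

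\begin{document}
\maketitle

\section{Introduction}

A light Higgs boson can be understood as a pseudo Nambu--Goldstone boson (pNGB) of a new confining interaction~\cite{KG}. If the confined hyper-fermions are in a real representation of the Hypercolor group, the pNGBs span a coset $SU(N)/SO(N)$, the smallest realistic case being $N=5$~\cite{DGK}. These cosets contain electroweak triplets. Generic top couplings give one triplet a tadpole and so break the custodial symmetry~\cite{Ferretti,GS}. Suitable spurions, in particular in the adjoint representation, avoid this at leading order~\cite{Agugliaro}.

Cacciapaglia, Cai, Deandrea and Kushwaha~\cite{CCDK} applied the adjoint construction to $SU(6)/SO(6)$. They found a vacuum without tadpoles in which a second doublet and a singlet are odd under a $\mathbb Z_2$ parity and provide Dark Matter candidates. The Dark Matter phenomenology was developed in Refs~\cite{CC1,CC2}. Two questions about this vacuum remained. First, it was tested only against tachyons, so a deeper minimum could exist elsewhere in the 20-dimensional coset. Second, the benchmarks of Ref.~\cite{CCDK} needed a gauge-loop coefficient $C_g\lesssim0.08$, while the same paper estimated $C_g\approx0.2$ from a lattice computation in a related theory~\cite{Ayyar}. The later study~\cite{CC1} also worked with $C_g<0.1$.

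We answer both questions for the leading-order potential, which is the order used in Refs~\cite{CCDK,CC1}. Let $\alpha$ be the misalignment angle, with $\cos2\alpha\ge3/5$. This means $\sin\alpha\lesssim0.44$, well beyond the range allowed by precision data. With adjoint spurions and $t_R$ a singlet of $SU(2)_R$, the custodial vacuum can be the global minimum only if
\begin{equation}\label{eq:B1}
C_g\le\frac{m_h^2\,(1-\tan^2\alpha)}{8\,(2M_W^2+M_Z^2)}=0.092\,(1-\tan^2\alpha)\,.
\end{equation}
This holds for all $N\ge5$ and for hyper-fermion masses of any size and sign, so no wider scan can remove the tension. We remove it by coupling $t_R$ also to an $SO(5)$-invariant component of the symmetric representation. If the associated low-energy constant is positive, the custodial vacuum is the unique global minimum in an open set of parameters for every
\begin{equation}\label{eq:B2}
0<C_g<\frac{m_h^2\,(1-\tan^2\alpha)}{8\,(M_Z^2-M_W^2)}=1.05\,(1-\tan^2\alpha)\,.
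\end{equation}
The proof reduces the minimisation over 20 fields exactly to that of a quadratic polynomial in three variables.

The operators we use are known from the classifications in Refs~\cite{Ferretti,GS,Agugliaro}. The closest earlier construction is the $SU(5)/SO(5)$ model of Ref.~\cite{Agugliaro} with $q_L$ in the adjoint and $t_R$ in the symmetric. There the symmetric spurion generates the top mass, through an operator that also couples the top linearly to the CP-even triplet. In our model this operator vanishes identically.

Section~\ref{sec:model} sets up the model in a basis where the potential has a closed form, and section~\ref{sec:top} adds the top couplings. The spectrum is given in section~\ref{sec:spectrum} and the stability results in section~\ref{sec:stab}. Section~\ref{sec:pheno} discusses consequences and section~\ref{sec:concl} concludes. The longer derivations are in the appendices.

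\section{The model}\label{sec:model}

As in Ref.~\cite{CCDK}, six Weyl hyper-fermions $\psi$ form a bi-doublet of $SO(4)\sim SU(2)_L\times SU(2)_R$ and two singlets. We allow the two singlets to have different masses. Following the spectrum analysis of that paper, we neglect the light quarks and keep the coloured pNGBs and the pNGB of the global $U(1)$ at their vacuum values.

\subsection{The vacuum and sigma model}

We use the flavour basis in which the electroweak-preserving condensate is the unit matrix. The pNGB field is then a symmetric unitary matrix of unit determinant, which transforms as $\Sigma\to g\Sigma g^T$ and has kinetic term $\frac{f^2}{16}\Tr[D_\mu\Sigma^\dagger D^\mu\Sigma]$. The group $SO(4)$ rotates the first four indices. The hypercharge generator is $J/2$, with $J=\sigma_2\oplus\sigma_2$, and the electric charge rotates the $(1,2)$ plane. We write
\begin{equation}
\Sigma=\begin{pmatrix}A&B\\B^T&C\end{pmatrix},\qquad B=(b,\,b')\,,\qquad C=\begin{pmatrix}z&u\\u&w\end{pmatrix},
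\end{equation}
where $A$ is $4\times4$, and define
\begin{equation}
\tau=\Tr A\,,\qquad O_Y=\Tr[JAJA^*]\,,\qquad\|C\|^2=\Tr[C^\dagger C]\,.
\end{equation}
Unitarity gives
\begin{equation}\label{eq:unit}
|b|^2=1-|z|^2-|u|^2\,,\qquad|b'|^2=1-|w|^2-|u|^2\,,\qquad\|A\|^2=2+\|C\|^2\,.
\end{equation}

Let $X_{ij}$ be the matrix with ones in the entries $(i,j)$ and $(j,i)$ and zeros elsewhere. The custodial vacuum is
\begin{equation}
\Sigma_0=e^{2i\alpha X_{45}}\,,\qquad v=f\sin\alpha\,.
\end{equation}
We abbreviate $c=\cos2\alpha$, $s=\sin2\alpha$ and $\tau_0=3+c$, and assume $3/5\le c<1$ throughout. At $\Sigma_0$ one has $A=\diag(1,1,1,c)$ and $C=\diag(c,1)$. We call the vacuum \emph{locally stable} if it has no tadpoles or tachyons, and \emph{absolutely stable} if it is a global minimum on the coset.

\subsection{Discrete symmetries}

Three parities leave $\Sigma_0$ invariant:
\begin{align}
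\mathbb Z_2:\quad&\Sigma\to\Omega\,\Sigma\,\Omega\,,&\Omega&=\diag(1,1,1,1,1,-1)\,,\nonumber\\
CP:\quad&\Sigma\to\Omega'\,\Sigma^*\,\Omega'\,,&\Omega'&=\diag(1,-1,1,-1,1,1)\,,\\
P_\pi:\quad&\Sigma\to Z\,\Sigma^*Z\,,&Z&=\diag(-1,-1,-1,-1,1,1)\,.\nonumber
\end{align}
The first is the Dark Matter parity. The odd states are the doublet $(H^\pm,A_0,H_0)$, along $X_{i6}$ with $i\le4$, and the singlet $\eta_2$, along $X_{56}$. The last parity changes the sign of all triplets and singlets. It is analogous to T-parity in Little Higgs models~\cite{ChengLow} and is violated by the topological term~\cite{HillHill}. The Higgs is the only physical neutral pNGB that is even under all three. A potential that respects them therefore has no other tadpole.

\subsection{Loop-induced potential for the pNGBs}

Gauge loops give $\mathcal V_g=\frac14C_gf^4\sum_Q\Tr[Q\Sigma(Q\Sigma)^*]$, where $Q$ runs over $gT_L^i$ and $g'J/2$~\cite{CCDK}. In our basis $Q^*=-Q$. The traceless part of $A$ is spanned by the products $T_L^iT_R^j$, so $\sum_iT_L^iAT_L^i=(\tau-A)/4$. Dropping constants here and below, Eq.~\eqref{eq:unit} yields
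\begin{equation}
\mathcal V_g=-\frac{C_gf^4}{16}\left[g^2\left(|\tau|^2-\|C\|^2\right)+g'^2O_Y\right].
\end{equation}
The hyper-fermion masses $M_D$, $M_5$ and $M_6$ contribute
\begin{equation}
\mathcal V_m=-f^4\,\re\,(m_D\tau+m_5z+m_6w)\,,\qquad m_i=\frac{B_0M_i}{\sqrt2f}\,,
\end{equation}
where $B_0$ is the form factor called $B$ in Ref.~\cite{CCDK}. We take all couplings to conserve CP, so that the $m_i$ are real.

\section{Top Partial Compositeness}\label{sec:top}

\subsection{Adjoint Representation}

In our basis the spurions selected in Ref.~\cite{CCDK} are
\begin{equation}
D_L^a=\frac{p^ae_5^T-e_5\,p^{aT}}{\sqrt2}\,,\qquad D_R=\diag(R_0,R_0,R_0,R_0,R_5,R_6)\,.
\end{equation}
Here $e_i$ are the basis vectors and $p^{1,2}$ are orthonormal vectors with $J=-1$. The normalisation of that paper is $R_0-R_5=1/2$ and $R_0-R_6=r/2$, with $r$ real. The top mass comes from $\Tr[D_L^{a*}\Sigma^*D_R\Sigma]$, which is proportional to $\sin4\alpha$ in the vacuum.

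The potential contains two operators, with coefficients $C_{LL}f^4/4$ and $C_{RR}f^4/4$. Using $\sum_ap^ap^{a\dagger}=(1-J)/2$ and the unitarity of $\Sigma$, they are
\begin{align}
\sum_a\Tr[D_L^{a*}\Sigma^*D_L^a\Sigma]&=\tfrac12\left(|b|^2-\re\,z^*\tau\right),\\
\Tr[D_R\Sigma^*D_R\Sigma]&=\Tr D_R^2-\tfrac14\left(|b|^2+r^2|b'|^2+(1-r)^2|u|^2\right).
\end{align}
With $\kappa_L=C_{LL}/8$ and $\kappa_R=C_{RR}/16$ this gives
\begin{equation}
\mathcal V_{\rm top}/f^4=-\kappa_L\left(|z|^2+|u|^2+\re\,z^*\tau\right)+\kappa_R\left(|z|^2+r^2|w|^2+2r|u|^2\right).
\end{equation}

\subsection{Symmetric Representation}

We keep these couplings and let $t_R$ mix also with a top partner in the symmetric of $SU(6)$, through the spurion
\begin{equation}
S_R=\diag(1,1,1,1,1,0)\,.
\end{equation}
It is invariant under the Dark Matter parity and under the $SO(5)$ acting on the first five indices. It appears in three operators with two spurions~\cite{GS,Agugliaro}.
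\begin{itemize}
\item The Yukawa operator $\Tr[D_L^{a\dagger}S_R\Sigma^*]=\Tr[D_L^{a\dagger}\Sigma^*]$ vanishes for every $\Sigma$, because $D_L^a$ is antisymmetric. The top Yukawa operator is therefore that of Ref.~\cite{CCDK}.
\item The interference term $\Tr[D_RS_R\Sigma^*]+{\rm h.c.}=2\,\re(R_0\tau+R_5z)$ has the form of a mass term. We include it in $m_D$ and $m_5$.
\item The double trace adds $kf^4\,|\Tr\,S_R\Sigma^*|^2=kf^4\,|\tau+z|^2$ to the potential, where $k$ is a new coefficient.
\end{itemize}
The last operator satisfies the identity
\begin{equation}
|\tau+z|^2=\left(|\tau|^2-\|C\|^2\right)+2\left(|z|^2+|u|^2+\re\,z^*\tau\right)+|w|^2\,.
\end{equation}
Its first term is the operator generated by the $SU(2)_L$ gauge bosons. The complete leading-order potential is thus
\begin{multline}\label{eq:V}
\mathcal V/f^4=-a_L\left(|\tau|^2-\|C\|^2\right)-a_YO_Y-\kappa\left(|z|^2+|u|^2+\re\,z^*\tau\right)\\
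+\kappa_R\left(|z|^2+r^2|w|^2+2r|u|^2\right)+k|w|^2-\re\,(m_D\tau+m_5z+m_6w)\,,
\end{multline}
with
\begin{equation}\label{eq:coeff}
a_L=\frac{C_gg^2}{16}-k\,,\qquad a_Y=\frac{C_gg'^2}{16}\,,\qquad\kappa=\kappa_L-2k\,.
\end{equation}
The original model has $k=0$ and $m_5=m_6$. The potential~\eqref{eq:V} respects $\mathbb Z_2$, $CP$ and $P_\pi$, so the new coupling generates no tadpole.

This protection extends to the top loop built from the two-spurion operators. Transposing inside the trace, and using $ZD_L^aZ=D_L^{aT}=-D_L^a$, shows that $\Tr[D_L^{a*}\Sigma^*D_L^{a'}\Sigma]$ and $\Tr[D_L^{a*}\Sigma^*D_R\Sigma]$ are each invariant under $P_\pi$. So are the three operators with two $t_R$ spurions. For constant $\Sigma$ the quark determinant is therefore invariant, and gives no triplet tadpole.

\subsection{Underlying theories}

No new hyper-fermion is needed. The underlying theories of Ref.~\cite{CCDK} have Hypercolor group $SO(7)$ or $SO(9)$, with $\psi$ in the spinor and coloured fermions $\chi$ in the vector. Both contain baryons $\psi\psi\chi$ that are symmetric in flavour. The pair $\psi\psi$ can be a Lorentz scalar for $SO(9)$, and is a Lorentz tensor for $SO(7)$ (Table~1 of Ref.~\cite{GS}).

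The size of $k$ is set by the square of a free four-fermion coupling, while its sign is set by the strong dynamics. Our extension assumes $k>0$. As an illustration, let $t_R$ mix with equal strength with an $SO(6)$ singlet of mass $M_1$ and a $\mathbf{20}$ of mass $M_{20}$. The loop then gives $k\propto\int d^4p_E\,[(p_E^2+M_{20}^2)^{-1}-(p_E^2+M_1^2)^{-1}]$, which is positive when the singlet is heavier.

\section{pNGB mass spectrum}\label{sec:spectrum}

\subsection{Higgs Potential and free parameters}

Along the Higgs direction Eq.~\eqref{eq:V} becomes
\begin{equation}\label{eq:Vh}
\mathcal V/f^4=\lambda_hc^2-(6a_L+2a_Y+3\kappa+m_D+m_5)\,c\,,
\end{equation}
with $\lambda_h=\kappa_R-2\kappa$. The minimum condition and the relation $m_h^2=\mathcal V''(\alpha)/f^2$ give
\begin{equation}\label{eq:min}
6a_L+2a_Y+3\kappa+m_D+m_5=2\lambda_hc\,,\qquad\lambda_h=\frac{m_h^2}{8s^2f^2}=\frac{m_h^2}{32v^2\cos^2\alpha}\,.
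\end{equation}
These fix two parameters, for instance $m_5$ and $\kappa_R$.

We will also need the potential on the three-parameter family
\begin{equation}\label{eq:family}
\Sigma=e^{i\vartheta X_{56}}\,e^{2i(\alpha_1X_{45}+\alpha_2X_{36})}\,e^{i\vartheta X_{56}}\,,\qquad c_i=\cos2\alpha_i\,,\qquad y=(c_1+c_2)\sin^2\vartheta\,.
\end{equation}
On this family
\begin{gather}
\tau=2+c_1+c_2\,,\qquad O_Y=2+2c_1c_2\,,\nonumber\\
z=c_1-y\,,\qquad w=c_2-y\,,\qquad|u|^2=y\,(c_1+c_2-y)\,,\label{eq:inv}
\end{gather}
so the potential is a quadratic polynomial in $(c_1,c_2,y)$. Set $x=c_1-c$ and $\sigma=1-c_2$. Using Eq.~\eqref{eq:min}, the energy above the vacuum, $P=[\mathcal V-\mathcal V(\Sigma_0)]/f^4$, is exactly
\begin{equation}\label{eq:P}
P=\mu_A\sigma+\mu_\eta y+\lambda_hx^2+x\,(K\sigma+2Ly)+\kappa_R\left[r\sigma-(1-r)y\right]^2+k\,(\sigma+y)^2\,,
\end{equation}
where
\begin{align}
K&=2a_L+2a_Y+\kappa\,,\qquad L=\kappa-(1-r)\kappa_R\,,\nonumber\\
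\mu_A&=4a_L+Kc-2r^2\kappa_R-2k+m_D+m_6\,,\label{eq:mu}\\
\mu_\eta&=2\kappa(1+c)+2\kappa_R(1-r)(r-c)-2k+m_5+m_6\,.\nonumber
\end{align}

\subsection{pNGB masses}

The masses are derived in appendix~\ref{app:mass}, with no expansion in $\alpha$. For the $\mathbb Z_2$-odd states,
\begin{align}
m_{A_0}^2&=4f^2\mu_A\,,&m_{H^\pm}^2&=m_{A_0}^2+16a_Yv^2\,,\nonumber\\
m_{\eta_2}^2&=4f^2\mu_\eta\,,&m_{H_0}^2&=m_{A_0}^2+8v^2\,(2a_L+2a_Y-\kappa+2r\kappa_R)\,.\label{eq:odd}
\end{align}
For the charged triplet states and the CP-even neutral one $\lambda_0$, we define
\begin{equation}\label{eq:muT}
\mu_T=2a_L\tau_0+\kappa c+m_D
\end{equation}
and find
\begin{align}
m_{\varphi^\pm}^2&=8f^2\mu_T\,,&m_{\Lambda^\pm}^2&=8f^2\left[\mu_T+(3+c)\,a_Y\right],\nonumber\\
m_{\Lambda^{\pm\pm}}^2&=8f^2\left[\mu_T+4a_Y\right],&m_{\lambda_0}^2&=8f^2\left[\mu_T+2(1+c)\,a_Y\right].\label{eq:even}
\end{align}
The four remaining pseudo-scalars mix through the quadratic form in Eq.~\eqref{eq:Q}.

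\section{Vacuum stability}\label{sec:stab}

\subsection{Upper bounds on the gauge contribution}\label{sec:bounds}

The bounds of this subsection apply to a wider class than Eq.~\eqref{eq:V}. Take any $N\ge5$, with $N-4$ singlet hyper-fermions, and any gauge-invariant potential that is at most linear in $\Sigma$ and at most linear in $\Sigma^*$. This covers mass terms, gauge loops, and all leading-order operators built from adjoint spurions and $S_R$. Restrict $\Sigma$ to the upper $5\times5$ block, with the identity on the other indices. Appendix~\ref{app:general} shows that the potential then takes the form
\begin{equation}\label{eq:V5}
\mathcal V/f^4=-a_L\left(|\tau|^2-|z|^2\right)-a_YO_Y-\kappa\,\re\,z^*\tau+(\lambda_h+\kappa)|z|^2-\re\,(m_D\tau+m_5z)\,,
\end{equation}
up to terms odd under $\Sigma\to\Sigma^*$ that drop out of the argument. Eq.~\eqref{eq:V5} defines the coefficients in the general case and agrees with Eq.~\eqref{eq:V}. Eqs~\eqref{eq:Vh}, \eqref{eq:min} and~\eqref{eq:even} continue to hold. If the Higgs mixes with other states, $m_h^2$ stands for the diagonal entry $\mathcal V''(\alpha)/f^2$.

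\subsubsection*{Arbitrary hyper-fermion masses}

Act on $\Sigma_0$ with $g=\diag(e^{i\phi/2}\,\mathbf 1_4,\,e^{-2i\phi})\in SU(5)$. This sends $\tau\to\tau_0e^{i\phi}$ and $z\to c\,e^{-4i\phi}$, and leaves $O_Y$ unchanged. In units of $f^4$ the energy changes by
\begin{equation}\label{eq:F}
F(\phi)=\kappa c\tau_0\,(1-\cos5\phi)+m_D\tau_0\,(1-\cos\phi)+m_5c\,(1-\cos4\phi)\,.
\end{equation}
If some masses are negative, a deeper minimum can lie at finite $\phi$, as in Dashen's mechanism~\cite{Dashen}. Two values of $\phi$ are enough for our purpose:
\begin{align}
F(\pi/4)&=\left(1+\tfrac1{\sqrt2}\right)\kappa c\tau_0+\left(1-\tfrac1{\sqrt2}\right)m_D\tau_0+2m_5c\,,\\
F(2\pi/5)&=\left(1-\cos\tfrac{2\pi}5\right)(m_D\tau_0+m_5c)\,.
\end{align}
Comparing the coefficients of $\kappa$, $m_D$ and $m_5$ verifies the identity
\begin{equation}
c\,\tau_0\,(3\kappa+m_D+m_5)=(6-3\sqrt2)\,F(\pi/4)+\frac{c-(9-6\sqrt2)}{1-\cos\frac{2\pi}5}\,F(2\pi/5)\,.
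\end{equation}
Both weights are positive, since $9-6\sqrt2\simeq0.515<3/5$. Absolute stability requires $F\ge0$, and hence $3\kappa+m_D+m_5\ge0$. By Eq.~\eqref{eq:min},
\begin{equation}\label{eq:bound1}
3a_L+a_Y\le\lambda_hc=\frac{m_h^2\,(1-\tan^2\alpha)}{32v^2}\,.
\end{equation}

Adjoint spurions for $q_L$ and $t_R$ never contribute to $a_L$. They contribute to $a_Y$ only if $t_R$ has a component in the triplet of $SU(2)_R$, and then with the sign of $C_{RR}$ (appendix~\ref{app:general}). If that component is absent, or if $C_{RR}\ge0$, we have $3a_L+a_Y\ge C_g(3g^2+g'^2)/16$. Eq.~\eqref{eq:bound1} then gives Eq.~\eqref{eq:B1}. For numerical values we use $m_h=125$, $M_W=80.4$, $M_Z=91.2$ and $v=246$, all in GeV.

\subsubsection*{Non-negative hyper-fermion masses}

Now let $m_D,m_5\ge0$, let $a_L$ be arbitrary, and assume only local stability. The condition $F''(0)\ge0$ reads
\begin{equation}\label{eq:kap}
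\kappa\ge-\frac{m_D}{25c}-\frac{16\,m_5}{25\tau_0}\,.
\end{equation}
This already implies $3\kappa+m_D+m_5\ge0$. For such masses, violating Eq.~\eqref{eq:bound1} thus makes a pseudo-scalar tachyonic, which explains the limit seen in Ref.~\cite{CCDK}.

A second bound is independent of $a_L$. Eliminating $a_L$ between Eqs~\eqref{eq:min} and~\eqref{eq:muT} gives
\begin{equation}\label{eq:sum}
2\lambda_hc=2a_Y+\frac{3\mu_T+\Delta}{\tau_0}\,,\qquad\Delta=9\kappa+c\,m_D+\tau_0m_5\,.
\end{equation}
We have $\mu_T\ge0$ because $m_{\varphi^\pm}^2\ge0$. From Eq.~\eqref{eq:kap} and $c\ge3/5$,
\begin{equation}
\Delta\ge\left(c-\frac9{25c}\right)m_D+\left(\tau_0-\frac{144}{25\tau_0}\right)m_5\ge0\,.
\end{equation}
Therefore
\begin{equation}\label{eq:bound2}
a_Y\le\lambda_hc\,.
\end{equation}
With $a_Y=C_gg'^2/16$, this is the endpoint of Eq.~\eqref{eq:B2}. For non-negative $m_D$ and $m_5$, no value of $k$ allows a larger $C_g$.

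\subsection{The global minimum}\label{sec:global}

We return to the full potential~\eqref{eq:V} and assume
\begin{equation}\label{eq:hyp}
a_L,\ a_Y,\ \kappa\ge0\,,\qquad m_D,\ m_5,\ m_6>0\,.
\end{equation}
Appendix~\ref{app:reduction} proves the following reduction. \emph{For every $\Sigma$ in the coset there is a member of the family~\eqref{eq:family}, with $0\le y\le c_i\le1$, whose energy is not larger.} The custodial vacuum is thus absolutely stable if and only if $P\ge0$ on this polytope. The appendix also shows that, if $P>0$ away from $x=\sigma=y=0$, the global minimum is unique up to gauge transformations.

An explicit sufficient condition follows by completing the square in $x$:
\begin{equation}
P=\lambda_h\left(x+\frac{K\sigma+2Ly}{2\lambda_h}\right)^2+\mu_A\sigma+\mu_\eta y+q_1\sigma^2+2q_{12}\,\sigma y+q_2y^2\,,
\end{equation}
with
\begin{gather}
q_1=k+r^2\kappa_R-\frac{K^2}{4\lambda_h}\,,\qquad q_2=k+(1-r)^2\kappa_R-\frac{L^2}{\lambda_h}\,,\nonumber\\
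q_{12}=k-r(1-r)\kappa_R-\frac{KL}{2\lambda_h}\,.
\end{gather}
On the polytope $\sigma,y\ge0$ and $\sigma+y\le1$. For positive $\mu_A$ and $\mu_\eta$, the linear terms are then at least $(\mu_A\sigma+\mu_\eta y)(\sigma+y)$. It follows that $\Sigma_0$ is the unique global minimum whenever
\begin{equation}\label{eq:crit}
\mu_A>\max(0,-q_1)\,,\qquad\mu_\eta>\max(0,-q_2)\,,\qquad\mu_A+\mu_\eta>-2q_{12}\,.
\end{equation}
If the three $q$'s are non-negative, this only asks that $m_{A_0}^2$ and $m_{\eta_2}^2$ be positive.

We can now establish the range~\eqref{eq:B2}. Fix $\alpha$ and any $C_g$ in that range, so that $a_Y<\lambda_hc$, and choose the parameters as follows.
\begin{enumerate}
\item Take $k>0$ such that $0<a_L<(\lambda_hc-a_Y)/3$. This is possible by Eq.~\eqref{eq:coeff}.
\item Take positive $\kappa$, $m_D$ and $m_5$ with $3\kappa+m_D+m_5=2(\lambda_hc-3a_L-a_Y)$. Set $\kappa_R=\lambda_h+2\kappa$ and $\kappa_L=\kappa+2k$. Then Eq.~\eqref{eq:min} holds, and $C_{LL}$ and $C_{RR}$ are both positive.
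\item Take any real $r$, and take $m_6>0$ large enough to satisfy Eq.~\eqref{eq:crit}. This is possible because $m_6$ adds to both $\mu_A$ and $\mu_\eta$, and appears neither in the $q$'s nor in Eq.~\eqref{eq:min}.
\end{enumerate}
All the inequalities are strict, so they hold in an open set of parameters at fixed $v$ and $m_h$. The choice $k=0$ works in the first step whenever Eq.~\eqref{eq:B1} holds strictly, which shows that this bound is sharp too.

The criterion can also be applied to the original model. Consider the benchmark $\alpha=0.1$, $C_g=0.05$, $Bm=10$~GeV, $\delta=0.5$ of Ref.~\cite{CCDK}, with the doublet as the heavier hyper-fermion, as in the mass formulae given there. It corresponds to
\begin{equation}
(\kappa,\ \kappa_R,\ m_D,\ m_5=m_6)=(0.49,\ 9.12,\ 4.30,\ 1.43)\times10^{-3}\,.
\end{equation}
Eq.~\eqref{eq:mu} gives the tachyon-free window $0.48<r<0.90$, consistent with the approximate range $[0.45,0.9]$ quoted in that paper. In this window $q_1$ and $q_2$ are positive, and so is $\mu_A+\mu_\eta+2q_{12}=(6.0+13.5\,r-18.2\,r^2)\times10^{-3}$. The whole window is therefore absolutely stable.

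\section{Phenomenology}\label{sec:pheno}

\subsection{An upper bound on the triplet masses}

Multiplying Eq.~\eqref{eq:sum} by $16f^2$, and using $\Delta\ge0$ and Eq.~\eqref{eq:even}, we obtain
\begin{equation}\label{eq:massbound}
m_{\Lambda^{\pm\pm}}^2+\frac{3-\cos2\alpha}{3+\cos2\alpha}\;m_{\varphi^\pm}^2\le\frac{4\cos2\alpha}{\sin^22\alpha}\;m_h^2\,.
\end{equation}
This holds for every locally stable potential of section~\ref{sec:bounds} with $m_D,m_5\ge0$. It is similar in kind to the relations that tie the Higgs mass to the singlet mass in $SU(4)/Sp(4)$~\cite{Galloway}, and to the triplet mass in the Littlest Higgs model with T-parity~\cite{HM}. The doubly charged scalar must be lighter than about $770$~GeV for $\sin\alpha=0.16$, the largest value allowed by the precision analysis of Ref.~\cite{CCDK}. For $\sin\alpha=0.1$ the limit is $1.24$~TeV. Any collider limit on this state thus implies a lower limit on the compositeness scale, $f\ge(v/m_h)\,m_{\Lambda^{\pm\pm}}$.

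\subsection{Dark Matter candidates at $C_g=0.2$}

Take $C_g=0.2$ and $\sin\alpha=0.1$. In units of $10^{-3}$, choose $k=4.5$, $\kappa_L=10$ and $m_D=3$. In the same units,
\begin{equation}
\lambda_h=8.15\,,\quad a_L=0.84\,,\quad a_Y=1.53\,,\quad\kappa=1\,,\quad\kappa_R=10.15\,,\quad m_5=1.87\,.
\end{equation}
The new coefficient $k$ is of the same order as the other top coefficients. The triplets have $m_{\varphi^\pm}\simeq720$~GeV and $m_{\Lambda^{\pm\pm}}\simeq900$~GeV. Table~\ref{tab:bench} evaluates our formulae for two choices of $r$ and $m_6$. Both satisfy Eq.~\eqref{eq:crit}. The lightest odd state is the singlet $\eta_2$ in the first and the doublet component $A_0$ in the second, so both candidates of Ref.~\cite{CCDK} remain available.

\begin{table}[ht]
\centering
\begin{tabular}{|cc|ccccc|cc|}
\hline
$r$&$m_6$&$\mu_A$&$\mu_\eta$&$q_1$&$q_{12}$&$q_2$&$m_{A_0}$ [GeV]&$m_{\eta_2}$ [GeV]\\\hline
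$0.5$&$20$&$17.9$&$12.0$&$6.0$&$3.4$&$5.0$&$659$&$538$\\
$1$&$30$&$12.7$&$26.8$&$13.6$&$4.1$&$4.4$&$554$&$806$\\\hline
\end{tabular}
\caption{Two absolutely stable points with $C_g=0.2$. The parameters $m_6$, $\mu_{A,\eta}$ and $q$ are in units of $10^{-3}$.}\label{tab:bench}
\end{table}

\section{Conclusions and outlook}\label{sec:concl}

The small gauge contribution needed by the $SU(6)/SO(6)$ model is a consequence of its adjoint top couplings. With those couplings, absolute stability requires $C_g<0.092$, whatever the hyper-fermion masses and the number of singlets. An $SO(5)$-invariant coupling of $t_R$ to the symmetric representation can offset the $SU(2)_L$ loop without changing the top Yukawa operator. It enlarges the allowed range of $C_g$ by a factor $(3g^2+g'^2)/g'^2\simeq11$, so that the lattice-based estimate lies well inside it. Throughout this range we have exhibited parameters for which the custodial, $\mathbb Z_2$-preserving vacuum is the unique global minimum.

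These statements are exact for the leading-order potential. Higher orders change the relation between $\lambda_h$ and $m_h$, and hence the numerical limits. Operators quadratic in $\Sigma$, such as the second-order mass term used in Ref.~\cite{BBF}, lie outside the class covered by our bounds. The sign $k>0$ is an assumption about the strong dynamics, and the estimate of $C_g$ comes from a different gauge group. A lattice study of the $SO(7)$ or $SO(9)$ theory could determine both. We have not computed the relic density or direct detection rates, and it would be useful to repeat the analyses of Refs~\cite{CC1,CC2} in the enlarged parameter space.

\appendix

\section{General potential on the $5\times5$ block}\label{app:general}

Under $SU(2)_L\times U(1)_Y$, a complex symmetric $5\times5$ matrix decomposes as
\begin{equation}
A\sim3_1\oplus3_{-1}\oplus3_0\oplus1_0\,,\qquad b\sim2_{1/2}\oplus2_{-1/2}\,,\qquad z\sim1_0\,.
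\end{equation}
The linear invariants are $\tau$ and $z$. By Schur's lemma, the invariants of type $\Sigma\Sigma^*$ are $|\tau|^2$, $|z|^2$, $z^*\tau$ and its conjugate, and the norms of the five non-singlet multiplets. Taking the trace of $\Sigma\Sigma^\dagger=1$ over each hyper-fermion doublet and over the singlet gives three relations. They eliminate $|b|^2$ and the norms of $3_{\pm1}$. The two remaining norms can be traded for $O_Y$ and $b^\dagger Jb$. The potential is therefore Eq.~\eqref{eq:V5} plus a combination of
\begin{equation}
b^\dagger Jb\,,\qquad{\rm Im}\,z^*\tau\,,\qquad{\rm Im}\,\tau\,,\qquad{\rm Im}\,z\,.
\end{equation}
These four terms vanish along the Higgs direction. Their contribution to the energy in Eq.~\eqref{eq:F} is odd in $\phi$, so stability still implies $F\ge0$ after averaging over $\pm\phi$. They have no second-order term in the fluctuations $Y$ of appendix~\ref{app:mass}: $\tau$ is real to that order, and $[Y,[Y,J]]$ is antisymmetric. They therefore do not affect section~\ref{sec:bounds}.

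Consider now general adjoint spurions for any $N$. For $q_L$ they are $D^a=p^ae^T+e'p^{aT}$, where $e$ and $e'$ are complex vectors in the singlet subspace. Each term of $\sum_a\Tr[D^{a*}\Sigma^*D^a\Sigma]$ then contains either two entries of $B$, or one entry of $A$ and one of $C$. It contributes to neither $a_L$ nor $a_Y$. For $t_R$, adding a multiple of the identity to $D$ changes $\Tr[D^*\Sigma^*D\Sigma]$ by a constant. We may thus take $D=R_JJ\oplus D'$, where $R_J$ is the component in the triplet of $SU(2)_R$. The only term with two entries of $A$ is $-|R_J|^2O_Y$. Hence
\begin{equation}
a_L=\frac{C_gg^2}{16}\,,\qquad a_Y=\frac{C_gg'^2}{16}+\frac{C_{RR}}4\,|R_J|^2\,.
\end{equation}

\section{Reduction to three variables}\label{app:reduction}

Let $\Sigma$ be any symmetric unitary $6\times6$ matrix, and let $\gamma_1,\gamma_2\in[0,1]$ be the singular values of $C$. Unitarity gives $C^\dagger C=1-B^\dagger B$ and $AA^\dagger=1-BB^\dagger$. The singular values of $A$ are thus $d_i=(1,1,\gamma_1,\gamma_2)$, and
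\begin{equation}\label{eq:I1}
|\tau|\le2+\gamma_1+\gamma_2\,.
\end{equation}

\subsubsection*{The hypercharge operator}

We claim that
\begin{equation}\label{eq:I2}
O_Y\le2+2\gamma_1\gamma_2\,.
\end{equation}
Use the Takagi factorisation $A=UDU^T$, with $U$ unitary and $D=\diag(d_i)$. The matrix $H=U^\dagger JU$ is Hermitian and unitary. Write $H=R+iS$, with $R$ real symmetric and $S$ real antisymmetric. Since $J^*=-J$, we have $U^TJU^*=-H^*$, and so
\begin{equation}
O_Y=-\Tr[HDH^*D]=\sum_{i,j}d_id_j\left(S_{ij}^2-R_{ij}^2\right)\le\|M\|^2\,,\qquad M=D^{1/2}SD^{1/2}\,.
\end{equation}
The matrix $M$ is real and antisymmetric, so its singular values come in pairs $(\nu_1,\nu_1,\nu_2,\nu_2)$. The operator norm of $S=(H-H^*)/2i$ is at most one. Hence $\nu_{1,2}\le1$ and $\nu_1^2\nu_2^2=\det D\,\det S\le\gamma_1\gamma_2$. From $(1-\nu_1^2)(1-\nu_2^2)\ge0$ we conclude that $\|M\|^2=2(\nu_1^2+\nu_2^2)\le2+2\gamma_1\gamma_2$, as claimed.

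\subsubsection*{The singlet block}

Define
\begin{equation}
\hat C=\begin{pmatrix}|z|&i|u|\\i|u|&|w|\end{pmatrix}
\end{equation}
and let $c_1,c_2$ be its singular values. They obey
\begin{equation}\label{eq:I3}
c_1^2+c_2^2=\gamma_1^2+\gamma_2^2\,,\qquad c_1c_2=|z||w|+|u|^2\ge|\det C|=\gamma_1\gamma_2\,.
\end{equation}
At a fixed sum of squares, increasing the product increases the sum and decreases the larger value. Thus $c_1+c_2\ge\gamma_1+\gamma_2$ and $c_{1,2}\le1$. We also have
\begin{equation}
(c_1-c_2)^2=(|z|-|w|)^2\,,\qquad(c_1+c_2)^2=(|z|+|w|)^2+4|u|^2\,.
\end{equation}
Label the singular values so that $c_1-c_2=|z|-|w|$, and set $y=c_1-|z|=c_2-|w|$. Then $0\le y\le c_i\le1$ and $|u|^2=y(c_1+c_2-y)$.

Let $\hat\Sigma$ be the member of the family~\eqref{eq:family} with these values of $(c_1,c_2,y)$. By Eq.~\eqref{eq:inv}, it has the same $|z|$, $|w|$ and $|u|$ as $\Sigma$, and its $z$, $w$ and $\tau$ are real and non-negative. By Eqs~\eqref{eq:I1}, \eqref{eq:I2} and~\eqref{eq:I3}, its $|\tau|$ and $O_Y$ are at least those of $\Sigma$. Under the assumptions~\eqref{eq:hyp}, no term of Eq.~\eqref{eq:V} increases when $\Sigma$ is replaced by $\hat\Sigma$. This proves that $\mathcal V(\Sigma)\ge\mathcal V(\hat\Sigma)$.

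\subsubsection*{Uniqueness}

Suppose that $P>0$ on the polytope except at $(c_1,c_2,y)=(c,1,0)$, and let $\Sigma$ be a global minimum. Then $\hat\Sigma$ has these parameters, so $u=0$. Each term of the potential must also be equal at $\Sigma$ and $\hat\Sigma$. Since the three masses are positive, this forces $\tau=3+c$, $z=c$ and $w=1$.

The trace of $A$ now equals the sum of its singular values, so $A$ is Hermitian and positive. Being symmetric, it is real, and $A=1-(1-c)nn^T$ for a real unit vector $n$. Unitarity then gives $b'=0$ and $b=\pm is\,n$, where the sign can be absorbed in $n$. Because $SU(2)_L$ acts transitively on unit vectors, $\Sigma$ is a gauge transform of $\Sigma_0$.

\section{Derivation of the masses}\label{app:mass}

With our kinetic term, the squared masses are the stationary values of $16\,\delta\mathcal V/(f^2\|\delta\Sigma\|^2)$, with $\delta\mathcal V$ taken at second order. Electric charge and the three parities forbid mixing between the sectors below.

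\subsubsection*{$\mathbb Z_2$-odd states}

The state $A_0$ is the direction $\alpha_2$ in Eq.~\eqref{eq:family}, with $\sigma=2\alpha_2^2$ and $\|\delta\Sigma\|^2=8\alpha_2^2$. The state $\eta_2$ is the direction $\vartheta$, with $y=(1+c)\vartheta^2$ and $\|\delta\Sigma\|^2=4(1+c)\vartheta^2$. Their masses follow from the linear terms of Eq.~\eqref{eq:P}. For $H^\pm$ we replace $X_{36}$ by $X_{16}$. This changes $O_Y$ to $2c_1+2c_2$, which adds $2a_Y(1-c)$ to $\mu_A$.

The state $H_0$ is a real rotation of the $(5,6)$ plane by an angle $\beta$, with $\|\delta\Sigma\|^2=4(1-c)\beta^2$. It leaves $A$ and $\|C\|$ fixed, and gives $\delta z=-\delta w=(1-c)\beta^2$ and $|u|^2=(1-c)^2\beta^2$. Therefore
\begin{equation}
\frac{m_{H_0}^2}{4f^2}=2\kappa_R\left[c-r^2+r(1-c)\right]-\kappa\,(4+2c)-2k-m_5+m_6\,.
\end{equation}
Eliminating $m_5$ with Eq.~\eqref{eq:min}, and using $(1-c)f^2=2v^2$, gives Eq.~\eqref{eq:odd}.

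\subsubsection*{Triplets}

Take $\Sigma=e^{iY}\Sigma_0e^{iY}$, where $Y$ is a real symmetric $4\times4$ matrix with zero diagonal. Let $D=\diag(d_i)=\diag(1,1,1,c)$. The block $C$ is unchanged, while
\begin{equation}
\|\delta\Sigma\|^2=4\sum_{i<j}(d_i+d_j)Y_{ij}^2\,,\qquad\delta\tau=-2\sum_{i<j}(d_i+d_j)Y_{ij}^2\,.
\end{equation}
The variation of the potential is $\delta\mathcal V/f^4=-\mu_T\,\delta\tau-a_Y\,\delta O_Y$. Its first term gives every mode the squared mass $8f^2\mu_T$. For the second, we expand $O_Y=\Tr[e^{-iY}Je^{iY}D\,e^{iY}Je^{-iY}D]$. With $G=i[Y,J]$ and $G'=i[Y,DJD]$,
\begin{align}
-\delta O_Y&=\Tr[GDGD+GG']\\
&=16Y_{12}^2+4(1+c)^2Y_{34}^2+4(1+c)\left[(Y_{13}-Y_{24})^2+(Y_{23}+Y_{14})^2\right].\nonumber
\end{align}
Here $Y_{12}$ belongs to $\Lambda^{\pm\pm}$ and $Y_{34}$ is $\lambda_0$. On each singly charged pair the form has rank one. Its null direction is $\varphi^\pm$ and the orthogonal direction is $\Lambda^\pm$. This gives Eq.~\eqref{eq:even}.

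\subsubsection*{Neutral pseudo-scalars}

Take $\Sigma=g\Sigma_0g^T$ with $g=\diag(e^{i\phi_i/2})$ and $\sum_i\phi_i=0$. The squared masses are the stationary values of $8f^2\mathcal Q/\mathcal N$, where
\begin{align}
\mathcal Q={}&2a_L\sum_{i<j\le4}d_id_j(\phi_i-\phi_j)^2+2a_Y\left[(\phi_1-\phi_2)^2+c\,(\phi_3-\phi_4)^2\right]\nonumber\\
&+\sum_{i\le4}d_i\left[\kappa c\,(\phi_i-\phi_5)^2+m_D\phi_i^2\right]+m_5c\,\phi_5^2+m_6\phi_6^2\,,\label{eq:Q}\\
\mathcal N={}&\phi_1^2+\phi_2^2+\phi_3^2+\phi_6^2+\tfrac12(\phi_4+\phi_5)^2+\tfrac12c^2(\phi_4-\phi_5)^2\,.\nonumber
\end{align}
The mode $\phi_1=-\phi_2$ is the second real component of $\Lambda^{\pm\pm}$. The four modes with $\phi_1=\phi_2$ are the neutral pseudo-scalars. Under the assumptions~\eqref{eq:hyp}, $\mathcal Q$ is positive definite.

\end{document}
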